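\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ind{\mathbf 1}
\def\eps{\varepsilon}
\def\bj{\mathbf j}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Global estimates for multiparameter multipliers]{Global endpoint estimates for multiparameter multipliers of Marcinkiewicz type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp global modular estimate near $L^1$ for $n$-parameter multipliers of Marcinkiewicz type whose singularities are lacunary of order $\nu_j$ in the $j$th variable. The optimal Young function is $t\log^{n-1+(\nu_1+\dots+\nu_n)/2}(e+t)$. In the first order case this turns the local theorem of Bakas and Parissis into a global one, and extends it to symbols built from arbitrary disjoint rectangles. The estimate also holds for symbols of bounded $t^2\log^\gamma(1/t)$--variation with $\gamma>1$, which need not be $\mathcal R_2$--multipliers even on the line. It does not extend to bounded quadratic variation: on the line, an example based on the Rudin--Shapiro sequence forces an extra factor $\log\log t$. The proof combines a linear factorization, dual to the Chang--Wilson--Wolff inequality, with a distributional form of Osipov's inequality for rectangles.
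\end{abstract}

\maketitle

\section{Introduction}
We study the behavior near $L^1$ of multiplier operators $T_mf\coloneqq(m\widehat f\,)^\vee$ on $\R^n$ whose symbols are controlled, in some sense of variation, on every product of Littlewood--Paley intervals. The model is the class of $n$-parameter Marcinkiewicz multipliers, for which the mixed variation of $m$ on these products is uniformly bounded. We write $\Phi_\sigma(t)\coloneqq t\log^\sigma(e+t)$, and $\vec T_{\vec m}\vec f\coloneqq\{T_{m_\tau}f_\tau\}_\tau$ for sequences $\vec m=\{m_\tau\}$ and $\vec f=\{f_\tau\}$. The $\ell^2$-norm of a sequence is denoted by $|\cdot|$.

On the line, Tao and Wright \cite{TW} showed that Marcinkiewicz multipliers, and more generally the $\mathcal R_2$--multipliers of Coifman, Rubio de Francia and Semmes \cite{CRS}, map $L\log^{1/2}L$ into $L^{1,\infty}$ locally. Bakas, Ciccone, Parissis and Vitturi \cite{BCPV} proved the global form of this result, with Young function $\Phi_{\nu/2}$, for singularities that are lacunary of order $\nu$. In several parameters, Bakas and Parissis \cite{BP} defined a class $\mathcal R_{2,n}$ by induction on $n$. They proved that if $\sup_\tau\|m_\tau\|_{\mathcal R_{2,n}}\le1$ and $\vec f$ is supported in a rectangle $R$, then
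\begin{equation}\label{eq:local}
\frac1{|R|}\big|\{x\in R:\,|\vec T_{\vec m}\vec f(x)|>\lambda\}\big|\lesssim\frac1\lambda\|\vec f\|_{L\log^{\frac{3n}2-1}L(R;\ell^2)},
\end{equation}
where the Orlicz norm is taken with respect to normalized measure.

Our main result removes the localization and allows any order of lacunarity in each variable. For $\nu=(\nu_1,\dots,\nu_n)\in\N^n$ let $\Lambda_\nu$ be the family of products of Littlewood--Paley intervals of orders $\nu_1,\dots,\nu_n$, and set
\[
\alpha_\nu\coloneqq n-1+\frac{|\nu|}2,\qquad |\nu|\coloneqq\nu_1+\dots+\nu_n.
\]
The class $\mathcal R_\nu$, defined in Section~\ref{sec:classes}, is generated on each $L\in\Lambda_\nu$ by the functions $\sum_R\lambda_R\ind_R$, where $\sum_R|\lambda_R|^2\le1$ and the rectangles $R\subset L$ are only required to be disjoint. For $\nu=(1,\dots,1)$ it contains $\mathcal R_{2,n}$, and $\alpha_\nu=\frac{3n}2-1$.

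\begin{theorem}\label{thm:main}
Let $\nu\in\N^n$ and suppose that $\|m_\tau\|_{\mathcal R_\nu}\le1$ for all $\tau$. For all $\vec f\in L^2(\R^n;\ell^2)$ and $\lambda>0$,
\begin{equation}\label{eq:main}
\big|\{x\in\R^n:\,|\vec T_{\vec m}\vec f(x)|>\lambda\}\big|\lesssim\int_{\R^n}\Phi_{\alpha_\nu}\Big(\frac{|\vec f(x)|}\lambda\Big)\,\d x.
\end{equation}
The implicit constant depends only on $n$ and $\nu$.
\end{theorem}

By density, \eqref{eq:main} extends to all $\vec f$ for which the right-hand side is finite. The following consequences contain \eqref{eq:local}, as well as the $L^p$ bounds of \cite{BP}.

\begin{corollary}\label{cor:main}
Estimate \eqref{eq:main} holds for $n$-parameter Marcinkiewicz multipliers of order $\nu$, and for the square function $(\sum_{L\in\Lambda_\nu}|T_{\ind_L}f|^2)^{1/2}$. Under the assumptions of Theorem~\ref{thm:main}, \eqref{eq:local} holds with exponent $\alpha_\nu$, and the norm of $\vec T_{\vec m}$ on $L^p(\R^n;\ell^2)$ is $O(\max(p,p')^{n+|\nu|/2})$ for $1<p<\infty$.
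\end{corollary}

The results of \cite{TW,BCPV,BP} apply to symbols of bounded $q$-variation when $q<2$, whereas $L^p$-boundedness for all $1<p<\infty$ persists on the line at $q=2$; see \cite{CRS}. It is natural to ask how close to $q=2$ the endpoint estimate survives. Let $\Theta$ be a Young function with $\Theta(1)=1$, and let $\mathcal V_{\Theta,\nu}$ be the class of symbols whose $\Theta$--variation on the rectangles of $\Lambda_\nu$ is uniformly bounded; see Definition~\ref{def:V}. Put
\[
\vartheta_j\coloneqq2^{j/2}\Theta^{-1}(2^{-j}),\qquad j\ge0.
\]
If $\Theta(t)\simeq t^2\log^\gamma(1/t)$ near $0$, then $\vartheta_j\simeq(1+j)^{-\gamma/2}$.

\begin{theorem}\label{thm:var}
Suppose that $\|m_\tau\|_{\mathcal V_{\Theta,\nu}}\le1$ for all $\tau$.
\begin{enumerate}
\item[(i)] If $\sum_j\vartheta_j^2<\infty$, then \eqref{eq:main} holds.
\item[(ii)] If $\vartheta_j\lesssim(1+j)^{-\gamma/2}$ for some $0\le\gamma\le1$, then \eqref{eq:main} holds with $\alpha_\nu$ replaced by any $\beta>\alpha_\nu+n(1-\gamma)/2$.
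\end{enumerate}
The implicit constants depend only on $n,\nu,\Theta$ and $\beta$.
\end{theorem}

Part (i) covers $t^2\log^\gamma(1/t)$--variation for every $\gamma>1$. It goes beyond the class $\mathcal R_2$ already for $n=\nu=1$; see Remark~\ref{rem:beyond}. Part (ii) with $\gamma=0$ covers bounded quadratic variation. In the opposite direction we have the following.

\begin{theorem}\label{thm:sharp}
Let $Y$ be a Young function, and suppose that
\begin{equation}\label{eq:Y}
|\{|T_mf|>1\}|\le C\int_{\R^n}Y(|f|)
\end{equation}
for all $m$ in the unit ball of $\mathcal V_{\Theta,\nu}$ and all bounded $f$ with compact support.
\begin{enumerate}
\item[(i)] For every $\Theta$, we have $Y(t)\gtrsim\Phi_{\alpha_\nu}(t)$ for large $t$.
\item[(ii)] If $Y=\Phi_{\alpha_\nu}$, then $\sup_j\vartheta_j<\infty$.
\item[(iii)] If $n=1$ and $\Theta(t)=t^2$, then $Y(t)\gtrsim\Phi_{\alpha_\nu}(t)\log\log t$ for large $t$.
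\end{enumerate}
\end{theorem}

The choice $\Theta(t)=t$ gives the Marcinkiewicz class, so (i) shows that the Young function in Theorem~\ref{thm:main} and Theorem~\ref{thm:var}(i) is optimal at infinity. On the line, \eqref{eq:main} holds for bounded $q$-variation if and only if $q<2$; the example proving (iii) also violates the local estimate \eqref{eq:local}. Our results do not settle the critical case completely. We do not determine the optimal Young function for $q=2$, and we do not know whether \eqref{eq:main} itself holds for $q=2$ when $n\ge2$, or for $t^2\log^\gamma(1/t)$--variation when $0<\gamma\le1$.

The proof of Theorem~\ref{thm:main} has three steps. First, we represent the frequency components of $f$ as \emph{linear} images of proxy functions, at a cost $(p')^{|\nu|/2}$ in $L^p$. All the remaining frequency projections then factor into $n$ Hilbert space valued Mihlin multipliers, one in each variable. Second, we use $n-1$ of these on $L^p$, extrapolate, and use the weak type $(1,1)$ of the last one. This gives a global estimate for a square function. Third, we pass from the square function to the multiplier, in all variables at once, by a distributional version of an inequality of Osipov. For Theorem~\ref{thm:var} we expand the symbol in a Faber--Schauder series adapted to its variation. Bessel's inequality then controls all the layers of this series by a single square function.

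\subsection{Background and history}
Proxy functions for $L\log^{1/2}L$ originate in \cite{TW}. Their construction by duality from the Chang--Wilson--Wolff inequality \cite{CWW}, and its iteration in the order of lacunarity, are due to \cite{BCPV}. They were carried over to several parameters in \cite{BP}, which is the closest work to ours. Our first step is a linear version of these ideas, and our second step adapts Yano's extrapolation argument \cite{Yano}.

The local estimate for the first order multiparameter square function on the torus is due to Bakas \cite{Bak}. Global estimates for product singular integrals were obtained by Cowling, Lee, Li and Pipher \cite{CLLP}, and general singular sets on the line are treated in \cite{BCDFPV}. Multipliers of bounded $q$-variation in several parameters were studied by Xu \cite{Xu}.

Rubio de Francia's inequality for arbitrary intervals \cite{RdF} was extended to rectangles by Journ\'e \cite{Jou}. Its dual form was proved for $p=1$ by Bourgain \cite{Bou}, for $p<1$ by Kislyakov and Parilov \cite{KP}, and for rectangles by Osipov \cite{Osi}. The one-dimensional inequality is used in \cite{BP} for the $L^p$ bounds. To make Osipov's inequality distributional we use Stein's method of random translations \cite{Stein}. Principles of this kind give another route from local to global estimates; Sato \cite{Sato} proves one on Orlicz spaces and applies it to multiparameter Marcinkiewicz integrals. Finally, the example in Theorem~\ref{thm:sharp}(iii) realizes, within a single convolution operator, the logarithmic failure of the triangle inequality in $L^{1,\infty}$; compare \cite{SW}.

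\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation and states the results that we quote. Section~\ref{sec:1d} contains the one-dimensional estimates, and Section~\ref{sec:classes} the definitions of the multiplier classes. Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:main}. Theorems~\ref{thm:var} and~\ref{thm:sharp} are proved in Sections~\ref{sec:var} and~\ref{sec:sharp}.

\section{Notation and preliminaries}\label{sec:notation}
We write $\e(t)\coloneqq e^{2\pi it}$ and $\N_0\coloneqq\N\cup\{0\}$. Hilbert spaces are separable and their norms are denoted by $|\cdot|$. A rectangle is a product of bounded intervals. Implicit constants may depend on $n$ and $\nu$, and on $\Theta$ and $\beta$ when these are present.

\subsection{Young functions}
A Young function is a convex, strictly increasing function $Y:[0,\infty)\to[0,\infty)$ with $Y(0)=0$. For such a function $Y(t)/t$ is nondecreasing. We will use that
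\begin{equation}\label{eq:submult}
\Phi_\sigma(st)\le2^\sigma\Phi_\sigma(s)\Phi_\sigma(t),\qquad s,t\ge0.
\end{equation}
By homogeneity it is always enough to prove \eqref{eq:main} for $\lambda=1$. By Fatou's lemma, a bound for $|\{|u_k|>1\}|$ that is uniform in $k$ passes to $L^2$ limits of the $u_k$. In particular, \eqref{eq:main} is preserved under bounded almost everywhere limits of symbols.

\subsection{Littlewood--Paley rectangles}
Let $\Lambda_1$ consist of the intervals $\pm(2^k,2^{k+1})$, $k\in\Z$. As in \cite{BCPV}, for $\nu\in\N$ the family $\Lambda_{\nu+1}$ is obtained by replacing each $(a,b)\in\Lambda_\nu$ by its \emph{left and right children}
\[
(a+2^k,a+2^{k+1})\quad\text{and}\quad(b-2^{k+1},b-2^k),\qquad 2^{k+2}\le b-a.
\]
For $\nu\in\N^n$ let $\Lambda_\nu\coloneqq\{L_1\times\dots\times L_n:\,L_j\in\Lambda_{\nu_j}\}$. These rectangles are disjoint and cover $\R^n$ up to a null set.

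Let $\phi(t)\coloneqq c(1+|t|)^{-10}$, normalized so that $\int_\R\phi=1$. For an interval $L$ put $\phi_L(x)\coloneqq|L|\phi(|L|x)$, and write $\phi_k$ for this function when $|L|=2^k$. For a rectangle $L$ put $\phi_L\coloneqq\phi_{L_1}\otimes\dots\otimes\phi_{L_n}$. We have the elementary bound
\begin{equation}\label{eq:phi}
\phi_k*\phi_{k'}\lesssim\phi_k,\qquad k\le k'.
\end{equation}

\subsection{Known inequalities}
The first is the Chang--Wilson--Wolff inequality \cite{CWW}; see also \cite[Chapter 3]{Wil}. If $D_I$ are the martingale differences of a dyadic grid on $\R$, then for $g\in L^q(\R)$,
\begin{equation}\label{eq:CWW}
\|g\|_q\lesssim\sqrt q\,\Big\|\Big(\sum_I|D_Ig|^2\Big)^{1/2}\Big\|_q,\qquad 2\le q<\infty.
\end{equation}

The second is the Mihlin theorem for Hilbert spaces; see \cite{BCP} and \cite[\S6.1]{BL}. Suppose that $\Sigma(\xi)$, $\xi\in\R\setminus\{0\}$, are operators between two Hilbert spaces, and that $\|\Sigma^{(k)}(\xi)\|\le|\xi|^{-k}$ for $k=0,1,2$. Then $T_\Sigma$ is bounded on $L^2$ and of weak type $(1,1)$, with absolute constants. By interpolation, its norm on $L^p$ is $O(p')$ for $1<p\le2$.

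The third is Osipov's inequality \cite{Osi}. If finitely many Schwartz functions $u_R$ on $\R^n$ have Fourier transforms supported in pairwise disjoint rectangles $R$, then
\begin{equation}\label{eq:Osipov}
\Big\|\sum_Ru_R\Big\|_r\le C_{r,n}\Big\|\Big(\sum_R|u_R|^2\Big)^{1/2}\Big\|_r,\qquad0<r\le2.
\end{equation}
We only need $r=1/2$.

Finally, if $\eps_i$ are independent random signs and $z=\{z_i\}$ is a nonzero finite complex sequence, the Paley--Zygmund inequality gives
\begin{equation}\label{eq:PZ}
\mathbb P\Big(\Big|\sum_i\eps_iz_i\Big|>\tfrac12|z|\Big)\ge\tfrac3{16}.
\end{equation}

\section{Vector-valued estimates in the one-dimensional case}\label{sec:1d}
In this section $H$ is a Hilbert space, and no constant depends on it.

\subsection{A Littlewood--Paley inequality with sharp growth}
We begin with a Fourier version of \eqref{eq:CWW}. The reduction to dyadic grids is the standard one; see \cite{CWW,Wil}.

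\begin{lemma}\label{lem:CWW}
Let $2\le q<\infty$, and let $g_k\in L^q(\R;H)$ be finitely many functions with $\widehat g_k$ supported in $\{2^k\le|\xi|\le2^{k+1}\}$. Then
\[
\Big\|\sum_kg_k\Big\|_q\lesssim\sqrt q\,\Big\|\Big(\sum_k\phi_k*|g_k|^2\Big)^{1/2}\Big\|_q.
\]
\end{lemma}

\begin{proof}
Suppose first that $H=\mathbb C$. Choose $\psi\in C_c^\infty(-1,1)$ with mean zero, and a Schwartz function $\rho$, such that $\widehat\psi\,\widehat\rho=1$ near $\{1\le|\xi|\le2\}$. Write $\psi_k=2^k\psi(2^k\cdot)$ and $\rho_k=2^k\rho(2^k\cdot)$. For a dyadic interval $Q$ of length $2^{-k}$ let
\[
a_Q\coloneqq\psi_k*\big(\ind_Q\,(\rho_k*g_k)\big),\qquad c_Q\coloneqq\frac1{|Q|}\int_Q|\rho_k*g_k|.
\]
Then $\sum_kg_k=\sum_Qa_Q$. Each $a_Q$ is supported in $3Q$, has mean zero, and satisfies $|a_Q'|\lesssim c_Q/|Q|$. Moreover $c_Q^2\lesssim\phi_k*|g_k|^2$ on $3Q$.

The intervals $3Q$ form the union of three dyadic grids. Fix one of them, and let $g$ be the sum of the $a_Q$ with $3Q$ in this grid. For $I$ in the grid, $D_Ia_Q$ vanishes unless $I\subset3Q$, and in that case $|D_Ia_Q|\lesssim c_Q|I||Q|^{-1}\ind_I$. By Cauchy--Schwarz,
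\[
\sum_I|D_Ig|^2\lesssim\sum_I\sum_{Q:\,3Q\supset I}c_Q^2\frac{|I|}{|Q|}\ind_I\lesssim\sum_Qc_Q^2\ind_{3Q}\lesssim\sum_k\phi_k*|g_k|^2,
\]
and \eqref{eq:CWW} gives the claim.

For general $H$ we may assume, by monotone convergence, that $\dim H<\infty$. Let $Z$ be a standard complex Gaussian vector in $H$, so that $\E|\langle v,Z\rangle|^q=c_q^q|v|^q$. Apply the scalar case to $\langle g_k,Z\rangle$, take the $L^q$ norm in $Z$, and use Minkowski's inequality in $L^{q/2}$ on the right. The factor $c_q$ appears on both sides and cancels.
\end{proof}

\begin{proposition}\label{prp:CWW}
Let $\nu\in\N$ and $2\le q<\infty$. Let $g_L\in L^q(\R;H)$, $L\in\Lambda_\nu$, be finitely many functions with $\widehat g_L$ supported in $\overline L$. Then
\[
\Big\|\sum_Lg_L\Big\|_q\lesssim q^{\nu/2}\Big\|\Big(\sum_L\phi_L*|g_L|^2\Big)^{1/2}\Big\|_q.
\]
\end{proposition}

\begin{proof}
The case $\nu=1$ follows from Lemma~\ref{lem:CWW}. Let $\nu>1$. For $I\in\Lambda_{\nu-1}$ let $g_I^-$ and $g_I^+$ be the sums of the $g_L$ over the left and right children of $I$. By induction,
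\[
\Big\|\sum_Lg_L\Big\|_q\lesssim q^{(\nu-1)/2}\Big\|\Big(\sum_{I,\pm}\phi_I*|g_I^\pm|^2\Big)^{1/2}\Big\|_q.
\]
Write $I=(c_I^-,c_I^+)$, and let $L(I,\pm,k)$ be the child of length $2^k$ on the indicated side. Define functions with values in $\ell^2(L^2(\phi(t)\d t;H))$ by
\[
G_k(x)\coloneqq\big\{t\mapsto\e(-c_I^\pm x)\,g_{L(I,\pm,k)}(x-t/|I|)\big\}_{I,\pm},
\]
with entry zero if there is no such child. Then $\widehat G_k$ is supported in $\{2^k\le|\xi|\le2^{k+1}\}$ and
\[
\Big|\sum_kG_k\Big|^2=\sum_{I,\pm}\phi_I*|g_I^\pm|^2,\qquad\sum_k\phi_k*|G_k|^2=\sum_I\sum_{L\subset I}\phi_L*\phi_I*|g_L|^2.
\]
Lemma~\ref{lem:CWW} and \eqref{eq:phi} finish the proof.
\end{proof}

\subsection{Admissible families and a weak-type estimate}

\begin{definition}\label{def:adm}
A finite family $\{h_a\}_a$ of functions is \emph{admissible} on a bounded interval $L$ if
\[
h_a=\int_0^1b_a(s)\ind_{I(s)}\,\d s.
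\]
Here the $I(s)\subset L$ are possibly empty intervals whose endpoints depend measurably on $s$, and the $b_a$ are pairwise orthogonal elements of the unit ball of $L^2(0,1)$.
\end{definition}

By Bessel's inequality, an admissible family satisfies the pointwise bounds
\begin{equation}\label{eq:Bessel}
\sum_a|h_a|^2\le\ind_L,\qquad\sum_a|T_{h_a}u|^2\le\int_0^1|T_{\ind_{I(s)}}u|^2\,\d s.
\end{equation}
For example, $\{\lambda_a\ind_{I_a}\}_a$ is admissible whenever $I_a\subset L$ and $\sum_a|\lambda_a|^2\le1$, even if the $I_a$ overlap. To see this, take disjoint sets $E_a\subset(0,1)$ of measure $|\lambda_a|^2$, let $I(s)=I_a$ on $E_a$, and put $b_a=\ind_{E_a}/\overline{\lambda_a}$.

For a function $F(x,t)$ with $F(x,\cdot)\in\mathcal H\coloneqq L^2(\phi(t)\d t;H)$ define
\[
W_LF(x)\coloneqq\int_\R F(x+t/|L|,t)\,\phi(t)\,\d t.
\]

\begin{proposition}\label{prp:A}
For each $\tau$ in a finite set let $\{h_{\tau,a}\}_a$ be admissible on an interval $L_\tau$. Then the operator
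\[
A\{F_\tau\}_\tau\coloneqq\{T_{h_{\tau,a}}W_{L_\tau}F_\tau\}_{\tau,a},
\]
from $\ell^2(\mathcal H)$-valued to $\ell^2(H)$-valued functions, is of weak type $(1,1)$ and has norm $O(p')$ on $L^p$ for $1<p\le2$. The constants are absolute.
\end{proposition}

\begin{proof}
Let $\chi_\tau$ be a rescaled copy of a fixed smooth bump, equal to $1$ on $L_\tau$ and supported in $3L_\tau$. The indicator of a subinterval of $L_\tau$ is a.e.\ the difference of two functions $\chi_\tau\ind_{(\eta,\infty)}$ with $\eta\in\overline{L_\tau}$. By \eqref{eq:Bessel} it suffices to estimate
\begin{equation}\label{eq:halfline}
\Big(\sum_\tau\int_0^1\big|T_{\chi_\tau\ind_{(\eta_\tau(s),\infty)}}W_{L_\tau}F_\tau\big|^2\,\d s\Big)^{1/2}
\end{equation}
for measurable functions $\eta_\tau:(0,1)\to\overline{L_\tau}$.

The function $\widetilde F(x)\coloneqq\{\e(-\eta_\tau(s)x)F_\tau(x)\}_{\tau,s}$ takes values in $\ell^2(L^2((0,1);\mathcal H))$, and $|\widetilde F(x)|=|F(x)|$. The expression \eqref{eq:halfline} equals $|T_\Sigma\widetilde F|$, where $\Sigma(\xi)$ is diagonal in $(\tau,s)$ with entries
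\[
\mathcal H\ni v\longmapsto\ind_{(0,\infty)}(\xi)\,\chi_\tau(\xi+\eta_\tau(s))\int_\R\e\Big(\frac{(\xi+\eta_\tau(s))t}{|L_\tau|}\Big)v(t)\,\phi(t)\,\d t.
\]
Such an entry vanishes unless $0<\xi\le2|L_\tau|$. For $k\le2$ and $\xi>0$, its $k$th derivative therefore has norm
\[
\lesssim|\xi|^{-k}\Big(\int_\R(1+|t|)^{2k}\phi(t)\,\d t\Big)^{1/2}\lesssim|\xi|^{-k}.
\]
The Mihlin theorem applies.
\end{proof}

\section{Multiparameter classes of multipliers}\label{sec:classes}

\begin{definition}
An \emph{atom} on a rectangle $L$ is a finite sum $\sum_R\lambda_R\ind_R$, where the rectangles $R\subset L$ are pairwise disjoint and $\sum_R|\lambda_R|^2\le1$. We write $\|m\|_{\mathcal R_\nu}\le C$ if, for every $L\in\Lambda_\nu$, the function $C^{-1}m\ind_L$ is an a.e.\ limit of convex combinations of atoms on $L$.
\end{definition}

Let $\nu=(1,\dots,1)$. By induction on $n$, the restriction to $L\in\Lambda_\nu$ of any of the atoms used in \cite{BP} to define $\mathcal R_{2,n}$ is an atom in this sense. Hence $\|m\|_{\mathcal R_\nu}\le\|m\|_{\mathcal R_{2,n}}$.

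\begin{definition}\label{def:V}
Let $\Theta$ be a Young function with $\Theta(1)=1$. For an interval $I$ and a Banach space $X$, let $V_\Theta(I;X)$ be the Banach space of functions $m:I\to X$ with finite norm
\[
\sup_{\xi\in I}\|m(\xi)\|_X+\inf\Big\{C>0:\,\sup_{\xi_0<\dots<\xi_k}\sum_{i=1}^k\Theta\Big(\frac{\|m(\xi_i)-m(\xi_{i-1})\|_X}C\Big)\le1\Big\}.
\]
Put $V_\Theta(I)\coloneqq V_\Theta(I;\mathbb C)$ and, inductively, $V_\Theta(L_1\times L')\coloneqq V_\Theta(L_1;V_\Theta(L'))$. Finally,
\[
\|m\|_{\mathcal V_{\Theta,\nu}}\coloneqq\sup_{L\in\Lambda_\nu}\|m\|_{V_\Theta(L)}.
\]
\end{definition}

For $\Theta(t)=t$ this is the class of \emph{Marcinkiewicz multipliers of order $\nu$}. On each $L$ such a symbol is a.e.\ an integral of indicators of subrectangles against a measure of bounded mass, so it belongs to $\mathcal R_\nu$.

Admissibility on rectangles is defined by induction. A family is \emph{admissible} on $L=L_1\times L'$ if it has the form $\{h_a(\xi_1)h_{a,b}(\xi')\}_{a,b}$, where $\{h_a\}_a$ is admissible on $L_1$ and, for each $a$, the family $\{h_{a,b}\}_b$ is admissible on $L'$. If $\sum_R\lambda_R\ind_R$ is an atom on $L$, then $\{\lambda_R\ind_R\}_R$ is admissible. Indeed, use the example following \eqref{eq:Bessel} in the first variable, and families with one element in the others.

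We call a family \emph{separated} if its members vanish outside pairwise disjoint rectangles. For $\bj\in\N_0^n$ write $\vartheta_\bj\coloneqq\vartheta_{j_1}\cdots\vartheta_{j_n}$ and $|\bj|\coloneqq j_1+\dots+j_n$.

\begin{proposition}\label{prp:layers}
Suppose that $\sup_j\vartheta_j<\infty$ and $\|m\|_{V_\Theta(L)}\le1$. There are finite separated families $\mathcal F^\bj$, $\bj\in\N_0^n$, and coefficients $|c_h|\le12^n$, such that
\[
m\ind_L=\sum_\bj\vartheta_\bj m^\bj,\qquad m^\bj\coloneqq\sum_{h\in\mathcal F^\bj}c_hh,\qquad|m^\bj|\le12^n2^{-|\bj|/2}.
\]
For every $N$, the union of the $\mathcal F^\bj$ with $\bj\in\{0,\dots,N\}^n$ is admissible on $L$.
\end{proposition}

\begin{proof}
Consider first a function $m$ in the unit ball of $V_\Theta(I;X)$, and let $\omega\coloneqq\Theta^{-1}$, which is concave. Let $v(\xi)\in[0,1]$ be the supremum of $\sum_i\Theta(\|m(\xi_i)-m(\xi_{i-1})\|)$ over $\xi_0<\dots<\xi_k\le\xi$. Then $v$ is nondecreasing and $\|m(\xi)-m(\xi')\|\le\omega(|v(\xi)-v(\xi')|)$.

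Put $\mu\coloneqq(1+v)/2$, and define $\widetilde m$ on $\{0\}\cup\mu(I)$ by $\widetilde m(0)=0$ and $\widetilde m(\mu(\xi))=m(\xi)$. On this set $\widetilde m$ has modulus of continuity at most $2\omega$. Extend it to the closure by continuity, affinely across the gaps, and by a constant to the right. By concavity, the extension has modulus of continuity at most $6\omega$ on $[0,1]$.

Let $\mathcal A_0$ consist of the constant function $1$. For $j\ge1$ let $\mathcal A_j$ be the set of $L^2$-normalized Haar functions on $[0,1]$ whose support has length $2^{1-j}$. For $b\in\mathcal A_j$, the Stieltjes sum $d_b\coloneqq\int b\,\d\widetilde m$ satisfies $\|d_b\|\le12\vartheta_j$. The function $s\mapsto\sum_{j\le N}\sum_{b\in\mathcal A_j}d_b\int_0^sb$ is the piecewise affine interpolant of $\widetilde m$ on the grid $2^{-N}\Z$, so it converges uniformly to $\widetilde m$. Therefore, on $I$,
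\[
m=\sum_{j\ge0}\sum_{b\in\mathcal A_j}d_bh_b,\qquad h_b(\xi)\coloneqq\int_0^{\mu(\xi)}b=\int_0^1b(s)\ind_{\{\xi\in I:\,\mu(\xi)>s\}}\,\d s.
\]
Since $\mu$ is monotone, every finite subfamily of $\{h_b\}$ is admissible on $I$, and each family $\{h_b\}_{b\in\mathcal A_j}$ is separated. Also $|h_b|\le2^{-j/2}$ for $b\in\mathcal A_j$.

Taking $X=\mathbb C$ proves the case $n=1$. For $n>1$ take $X=V_\Theta(L')$, and apply the inductive hypothesis to each $d_b/(12\vartheta_j)$. The resulting series converges absolutely and uniformly, so it may be rearranged.
\end{proof}

\begin{remark}\label{rem:beyond}
Let $n=\nu=1$ and $m\coloneqq\ind_{(1,2)}\sum_{j\ge1}j^{-1}2^{-j/2}\e(2^j\xi)$. On $(1,2)$ its modulus of continuity is $O(s^{1/2}/\log(e/s))$, so Theorem~\ref{thm:var}(i) applies with $\Theta(t)\simeq t^2\log^2(1/t)$. However, $m$ is not an $\mathcal R_2$--multiplier. Indeed, the functions $u_J\coloneqq\sum_{j=1}^J2^{-j/2}\e(-2^j\xi)$ are uniformly H\"older of order $1/2$. By Cauchy--Schwarz, $|\int a\,u_J'|\lesssim1$ for every atom $a$ on $(1,2)$, whereas $|\int m\,u_J'|=2\pi\sum_{j\le J}j^{-1}$ is unbounded.
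\end{remark}

\section{Global endpoint for $n$-parameter multipliers}\label{sec:main}
Until \S\ref{sec:conclusion}, $\tau$ ranges over a finite set and $L$ over a finite subset of $\Lambda_\nu$. No constant depends on these sets.

\subsection{Linear proxies}
Now let $\mathcal H\coloneqq L^2(\R^n,\phi^{\otimes n}(t)\d t)$. For a rectangle $L$ write $t/L\coloneqq(t_j/|L_j|)_j$ and
\[
W_LF(x)\coloneqq\int_{\R^n}F(x+t/L,t)\,\phi^{\otimes n}(t)\,\d t.
\]
This is the composition of the operators $W_{L_j}$ acting in the variables $(x_j,t_j)$.

\begin{proposition}\label{prp:proxy}
Let $1<p\le2$ and $\vec f\in L^p(\R^n;\ell^2)$. There exists $F=\{F_{\tau,L}\}\in L^p(\R^n;\ell^2(\mathcal H))$ such that
\[
\|F\|_p\lesssim(p')^{|\nu|/2}\|\vec f\|_p,\qquad\widehat f_\tau=(W_LF_{\tau,L})^\wedge\ \text{ a.e.\ on }L.
\]
\end{proposition}

\begin{proof}
Let $g=\{g_{\tau,L}\}$ with $\widehat g_{\tau,L}\in C_c^\infty(L)$, and define the $\ell^2(\mathcal H)$-valued function
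\[
Jg(x)\coloneqq\{t\mapsto g_{\tau,L}(x-t/L)\}_{\tau,L},\qquad|Jg|^2=\sum_{\tau,L}\phi_L*|g_{\tau,L}|^2.
\]
We claim that
\[
\Big\|\Big\{\sum_Lg_{\tau,L}\Big\}_\tau\Big\|_{p'}\lesssim(p')^{|\nu|/2}\|Jg\|_{p'}.
\]
Apply Proposition~\ref{prp:CWW} in $x_1$, with the other variables fixed. The resulting square function is the norm of
\[
\Big\{t_1\mapsto\sum_{L'}g_{\tau,L_1\times L'}(x_1-t_1/|L_1|,x')\Big\}_{\tau,L_1}
\]
in $\ell^2(L^2(\phi))$. This Hilbert space valued function is a sum over $L'$ of terms whose Fourier transform in $x'$ is supported in $L'$. We may thus repeat the argument in $x_2,\dots,x_n$, which proves the claim.

Consequently the functional $Jg\mapsto\sum_{\tau,L}\int g_{\tau,L}\overline{f_\tau}$ is bounded on a subspace of $L^{p'}(\R^n;\ell^2(\mathcal H))$, with norm $\lesssim(p')^{|\nu|/2}\|\vec f\|_p$. By the Hahn--Banach theorem it is represented by some $F$ with the stated bound. A change of variables gives $\int g_{\tau,L}\overline{f_\tau}=\int g_{\tau,L}\overline{W_LF_{\tau,L}}$ whenever $\widehat g_{\tau,L}\in C_c^\infty(L)$, which is the required identity.
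\end{proof}

\subsection{A global estimate for square functions}

\begin{proposition}\label{prp:SF}
Let $\mathcal F_{\tau,L}$ be admissible on $L$ for each $\tau$ and $L$, and put
\[
S\vec f\coloneqq\Big(\sum_{\tau,L}\sum_{h\in\mathcal F_{\tau,L}}|T_hf_\tau|^2\Big)^{1/2}.
\]
Then $|\{S\vec f>\lambda\}|\lesssim\int\Phi_{\alpha_\nu}(|\vec f|/\lambda)$ for all $\vec f\in L^2(\R^n;\ell^2)$ and $\lambda>0$.
\end{proposition}

\begin{proof}
Iterating \eqref{eq:Bessel} shows that $S$ is a contraction on $L^2$. We may therefore assume that $\vec f$ is bounded, and we take $\lambda=1$.

Each $h\in\mathcal F_{\tau,L}$ has the form $h_{a_1}(\xi_1)h_{a_1,a_2}(\xi_2)\cdots h_{a_1,\dots,a_n}(\xi_n)$. Let $A_j$ be the operator of Proposition~\ref{prp:A} acting in $(x_j,t_j)$, with index $(\tau,L,a_1,\dots,a_{j-1})$ and admissible families $\{h_{a_1,\dots,a_j}\}_{a_j}$. The variables $t_{j+1},\dots,t_n$ are absorbed in the Hilbert space $H$. By Fubini's theorem, the bounds of Proposition~\ref{prp:A} hold for $A_j$ on $\R^n$. Moreover,
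\begin{equation}\label{eq:factor}
A_n\cdots A_1F=\{T_hW_LF_{\tau,L}\}_{\tau,L,h}.
\end{equation}

Write $\vec f=\vec f^{\,0}+\sum_{N\ge2}\vec f^{\,N}$, where $\vec f^{\,0}$ and $\vec f^{\,N}$ are the restrictions of $\vec f$ to $\{|\vec f|\le4\}$ and $\{2^N<|\vec f|\le2^{N+1}\}$. The first term is harmless, since $\|S\vec f^{\,0}\|_2^2\le4\|\vec f\|_1$. For $N\ge2$ let $p=1+1/N$. Let $F^N$ be the proxy of $\vec f^{\,N}$ given by Proposition~\ref{prp:proxy} for this exponent, and put $G^N\coloneqq A_{n-1}\cdots A_1F^N$. Each $h\in\mathcal F_{\tau,L}$ vanishes off $L$, so \eqref{eq:factor} gives
\[
\{T_hf_\tau^N\}_{\tau,L,h}=A_nG^N.
\]
Since $p'=N+1$ and $\alpha_\nu=|\nu|/2+(n-1)$, we have
\[
\|G^N\|_p^p\lesssim N^{\alpha_\nu p}\|\vec f^{\,N}\|_p^p\lesssim N^{\alpha_\nu}\|\vec f^{\,N}\|_1\lesssim\int\Phi_{\alpha_\nu}(|\vec f^{\,N}|).
\]

Let $G_1^N$ and $G_2^N$ be the restrictions of $G^N$ to $\{|G^N|>2^{-N}\}$ and to its complement. Then
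\[
\|G_1^N\|_1\le2^{N(p-1)}\|G^N\|_p^p=2\|G^N\|_p^p,\qquad\|G_2^N\|_2^2\le2^{-N(2-p)}\|G^N\|_p^p=2^{1-N}\|G^N\|_p^p.
\]
Summing in $N$, with Cauchy--Schwarz for the second term, we obtain
\[
\Big\|\sum_NG_1^N\Big\|_1+\Big\|\sum_NG_2^N\Big\|_2^2\lesssim\sum_N\int\Phi_{\alpha_\nu}(|\vec f^{\,N}|)\le\int\Phi_{\alpha_\nu}(|\vec f|).
\]
Finally,
\[
S\vec f\le S\vec f^{\,0}+\Big|A_n\sum_NG_1^N\Big|+\Big|A_n\sum_NG_2^N\Big|.
\]
We conclude by the weak type $(1,1)$ and the $L^2$-boundedness of $A_n$.
\end{proof}

\subsection{A distributional form of Osipov's inequality}

\begin{proposition}\label{prp:distr}
For each $\tau$ let $\mathcal Q_\tau$ be a finite family of pairwise disjoint rectangles. For $R\in\mathcal Q_\tau$ let $u_{\tau,R}\in L^2(\R^n)$ have Fourier transform vanishing a.e.\ outside $R$. Put
\[
U\coloneqq\Big(\sum_\tau\Big|\sum_{R\in\mathcal Q_\tau}u_{\tau,R}\Big|^2\Big)^{1/2},\qquad V\coloneqq\Big(\sum_\tau\sum_{R\in\mathcal Q_\tau}|u_{\tau,R}|^2\Big)^{1/2}.
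\]
Then
\[
|\{U>1\}|\lesssim\int_{\R^n}\min(V^{1/2},V^2).
\]
\end{proposition}

\begin{proof}
Suppose first that there is a single $\tau$, which we drop from the notation. Since $\min(V^{1/2},V^2)\le V^2$, approximation in $L^2$ allows us to assume that each $\widehat u_R$ is smooth and compactly supported in the interior of $R$. Let
\[
u\coloneqq\sum_Ru_R,\qquad E\coloneqq\{|u|>1\},\qquad B\coloneqq\int\min(V^{1/2},V^2).
\]
The set $E$ is bounded, and we may assume that $|E|>0$.

Let $M$ be a large integer, and let $Q$ be the cube centered at the origin with $|Q|=M|E|$. Choose independent uniformly distributed points $y_1,\dots,y_M\in Q$ and independent random signs $\eps_i$. Apply \eqref{eq:Osipov} with $r=1/2$ to the functions $\sum_i\eps_iu_R(\cdot-y_i)$. Taking expectations, and using Jensen's inequality in the signs, we get
\begin{equation}\label{eq:random}
\E\int\Big|\sum_i\eps_iu(x-y_i)\Big|^{1/2}\d x\lesssim\E\int\Big(\sum_iV(x-y_i)^2\Big)^{1/4}\d x.
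\end{equation}

If $M$ is large and $x\in\frac12Q$, then $x-E\subset Q$. Hence $x-y_i\in E$ for some $i$ with probability $1-(1-1/M)^M\ge1/2$. On this event $|\sum_i\eps_iu(x-y_i)|>1$ for at least half of the choices of signs, as one sees by flipping that $\eps_i$. The left-hand side of \eqref{eq:random} is therefore $\gtrsim|Q|$.

On the right-hand side, the region $x\notin2Q$ contributes at most $M\int_{\R^n\setminus Q}V^{1/2}$, which is $o(|Q|)$ as $M\to\infty$. On $2Q$ we write $V_1\coloneqq V\ind_{\{V>1\}}$ and $V_2\coloneqq V-V_1$, and bound the integrand by
\[
\sum_iV_1(x-y_i)^{1/2}+\Big(\sum_iV_2(x-y_i)^2\Big)^{1/4}.
\]
The first term contributes at most $MB$. By Jensen's inequality, the second contributes at most $|2Q|(MB/|Q|)^{1/4}$. Dividing by $|Q|$ and letting $M\to\infty$ yields
\[
1\lesssim B/|E|+(B/|E|)^{1/4},
\]
that is, $|E|\lesssim B$.

In general, choose $\zeta_\tau\in\R^n$ so that all the rectangles $R+\zeta_\tau$, $R\in\mathcal Q_\tau$, are pairwise disjoint. Apply the scalar case to the functions $2\eps_\tau\e(\zeta_\tau\cdot x)u_{\tau,R}(x)$, whose square function is $2V$. Averaging over the signs and using \eqref{eq:PZ} gives the result.
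\end{proof}

\begin{corollary}\label{cor:model}
For each $\tau$ and $L$ let $\mathcal F_{\tau,L}$ be admissible on $L$, and let it be partitioned into separated subfamilies $\mathcal F^i_{\tau,L}$. Let $|c_h|\le1$, and put
\[
m_\tau^i\coloneqq\sum_L\sum_{h\in\mathcal F_{\tau,L}^i}c_hh,\qquad\Gamma\vec f\coloneqq\Big(\sum_{\tau,i}|T_{m_\tau^i}f_\tau|^2\Big)^{1/2}.
\]
Then $|\{\Gamma\vec f>\lambda\}|\lesssim\int\Phi_{\alpha_\nu}(|\vec f|/\lambda)$ for all $\vec f\in L^2(\R^n;\ell^2)$ and $\lambda>0$.
\end{corollary}

\begin{proof}
Let $\lambda=1$, and apply Proposition~\ref{prp:distr} to the functions $c_hT_hf_\tau$, with $(\tau,i)$ in place of $\tau$. Then $U=\Gamma\vec f$ and $V\le S\vec f$. By Proposition~\ref{prp:SF} and \eqref{eq:submult},
\begin{align*}
|\{\Gamma\vec f>1\}|&\lesssim\int_0^\infty\min(s,s^{-1/2})\,|\{S\vec f>s\}|\,\d s\\
&\lesssim\int_0^\infty\min(s,s^{-1/2})\,\Phi_{\alpha_\nu}(1/s)\,\d s\int\Phi_{\alpha_\nu}(|\vec f|).
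\end{align*}
The integral in $s$ is finite.
\end{proof}

\subsection{Conclusion of the proofs}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By a limiting argument we may assume that only finitely many $m_\tau\ind_L$ are nonzero, and that each is a finite convex combination of atoms. Taking products over $L$ of the convex weights, we write $m_\tau$ as a convex combination $\sum_k\theta_{\tau,k}m_{\tau,k}$ in which every $m_{\tau,k}\ind_L$ is an atom. Then
\[
|\vec T_{\vec m}\vec f|^2\le\sum_{\tau,k}\big|T_{m_{\tau,k}}(\theta_{\tau,k}^{1/2}f_\tau)\big|^2,\qquad\sum_{\tau,k}|\theta_{\tau,k}^{1/2}f_\tau|^2=|\vec f|^2.
\]
The terms of an atom form a family that is both admissible and separated. Corollary~\ref{cor:model}, with index $(\tau,k)$ and the trivial partition, gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Marcinkiewicz multipliers belong to $\mathcal R_\nu$. The square function estimate is Proposition~\ref{prp:SF} with $\mathcal F_L=\{\ind_L\}$, followed by monotone convergence.

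For the local estimate, let $\vec f$ be supported in $R$ and normalized so that $\int_R\Phi_{\alpha_\nu}(|\vec f|)\le|R|$. If $\lambda\ge1$, the right-hand side of \eqref{eq:main} is at most $|R|/\lambda$ by convexity. If $\lambda<1$ there is nothing to prove.

For $1<p\le3/2$, split $\vec f$ at height $\lambda$. Apply \eqref{eq:main} to the large part and the $L^2$ bound to the small part, and integrate against $\lambda^{p-1}\d\lambda$. This gives
\[
\|\vec T_{\vec m}\vec f\|_p^p\lesssim\|\vec f\|_p^p\Big(1+\int_1^\infty s^{-p}\log^{\alpha_\nu}(e+s)\,\d s\Big)\lesssim(p')^{\alpha_\nu+1}\|\vec f\|_p^p.
\]
The other exponents follow by interpolation and duality.
\end{proof}

\section{Proof of Theorem~\ref{thm:var}}\label{sec:var}
Again we may assume that only finitely many $m_\tau\ind_L$ are nonzero, and that $\vec f$ is bounded. Applying Proposition~\ref{prp:layers} on each $L$ and summing over $L$, we write $m_\tau=\sum_\bj\vartheta_\bj m_\tau^\bj$ with $|m_\tau^\bj|\lesssim2^{-|\bj|/2}$. By Corollary~\ref{cor:model} and monotone convergence,
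\begin{equation}\label{eq:Gamma}
|\{\Gamma\vec f>\lambda\}|\lesssim\int\Phi_{\alpha_\nu}(|\vec f|/\lambda),\qquad\Gamma\vec f\coloneqq\Big(\sum_{\tau,\bj}|T_{m_\tau^\bj}f_\tau|^2\Big)^{1/2}.
\end{equation}
By Cauchy--Schwarz, $|\vec T_{\vec m}\vec f|\le(\sum_j\vartheta_j^2)^{n/2}\,\Gamma\vec f$. This proves (i).

For (ii), let $\vec f^{\,0}$ be the restriction of $\vec f$ to $\{|\vec f|\le2\}$. For $s\in\N$ let $\vec f^{\,s}$ be its restriction to $\{2^{2^{s-1}}<|\vec f|\le2^{2^s}\}$. Write $\vec T_{\vec m}=\vec T_s'+\vec T_s''$, where $\vec T_s'$ collects the terms with $\bj\in\{0,\dots,2^{s+1}\}^n$. The symbols of $\vec T_s''$ are $O(2^{-2^s})$, so
\[
\Big\|\vec T_{\vec m}\vec f^{\,0}+\sum_{s\ge1}\vec T_s''\vec f^{\,s}\Big\|_2\lesssim\|\vec f\|_1^{1/2}+\sum_{s\ge1}2^{-2^s}\big(2^{2^s}\|\vec f\|_1\big)^{1/2}\lesssim\|\vec f\|_1^{1/2}.
\]
These terms are handled by Chebyshev's inequality. For the others, Cauchy--Schwarz gives $|\vec T_s'\vec f^{\,s}|\lesssim K_s\Gamma\vec f^{\,s}$ with $K_s\coloneqq(s2^{s(1-\gamma)})^{n/2}$. By \eqref{eq:Gamma},
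\begin{align*}
\Big|\Big\{\sum_{s\ge1}|\vec T_s'\vec f^{\,s}|>\tfrac12\Big\}\Big|&\le\sum_{s\ge1}\big|\{|\vec T_s'\vec f^{\,s}|>(2s)^{-2}\}\big|\lesssim\sum_{s\ge1}\int\Phi_{\alpha_\nu}(s^2K_s|\vec f^{\,s}|)\\
&\lesssim\sum_{s\ge1}s^2K_s2^{s\alpha_\nu}\|\vec f^{\,s}\|_1\lesssim\sum_{s\ge1}2^{s\beta}\|\vec f^{\,s}\|_1.
\end{align*}
Since $\log|\vec f|\simeq2^s$ where $\vec f^{\,s}\ne0$, the last sum is $\lesssim\int\Phi_\beta(|\vec f|)$. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
We will use the following count. For $\nu\in\N$ and large $N$,
\begin{equation}\label{eq:count}
\#\{L\in\Lambda_\nu:\,L\subset(0,1),\ |L|\ge2^{-N}\}\gtrsim N^\nu.
\end{equation}
Indeed, this set contains the interval of length $2^{k_\nu}$ with left endpoint $2^{k_1}+\dots+2^{k_\nu}$ whenever $k_1\le-1$, $k_{i+1}\le k_i-2$ and $k_\nu\ge-N$.

\subsection{Proof of (i) and (ii)}
We use a variant of the example in \cite[\S3.2]{TW}. For $I=(a,b)$ let $\ell_I(\xi)\coloneqq\frac{b-\xi}{b-a}\ind_I(\xi)$, and for a rectangle $R$ let $\ell_R$ be the corresponding tensor product. Integration by parts gives
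\begin{equation}\label{eq:ell}
|\ell_I^\vee(x)|\ge\frac{1-1/\pi}{2\pi|x|}\ge\frac1{10|x|}\qquad\text{if }|I||x|\ge1.
\end{equation}
Fix $j\in\N_0$ and a large $N>j$. The implicit constants below do not depend on $j$. Take all $L\in\Lambda_\nu$ with $L\subset(0,1)^n$ and sides at least $2^{-N}$, and cut the first side of each into $2^j$ equal parts. By \eqref{eq:count}, the resulting family $\mathcal Q$ has $\gtrsim2^jN^{|\nu|}$ members.

Let $f\coloneqq\ind_{[0,1/2]^n}$. On $[0,1]^n$, the function $1/\widehat f$ is a tensor product of smooth functions. For signs $\eps_R$ put
\[
m\coloneqq c\,\Theta^{-1}(2^{-j})\sum_{R\in\mathcal Q}\eps_R\,\ell_R/\widehat f.
\]
We claim that $\|m\|_{\mathcal V_{\Theta,\nu}}\le1$ if $c=c(n)$ is small. If a function $u$ of one variable has $|u|\le1/2$ and total variation at most $2^j$, convexity gives
\[
\sum_i\Theta\big(\Theta^{-1}(2^{-j})|u(\xi_i)-u(\xi_{i-1})|\big)\le2^{-j}\sum_i|u(\xi_i)-u(\xi_{i-1})|\le1.
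\]
On each $L$, the symbol $m$ is a tensor product. Apply this observation to a constant multiple of its first factor, and apply it with $j=0$ to the other factors. The claim follows.

If $x_i\ge2^{2N}$ for all $i$, then \eqref{eq:ell} and \eqref{eq:PZ} show that
\[
|T_mf(x)|\gtrsim\frac{\vartheta_jN^{|\nu|/2}}{x_1\cdots x_n}
\]
with probability at least $3/16$ over the signs. Let $2^{5nN}\le t<2^{5n(N+1)}$ and $Z\coloneqq c'\vartheta_jN^{|\nu|/2}t$, with $c'$ small. If $N$ is large in terms of $j$, then $Z\ge2^{(3n+1)N}$. Restricting $x_2,\dots,x_n$ to $[2^{2N},2^{3N}]$, we see that
\[
\big|\{x:\,x_i\ge2^{2N}\text{ for all }i,\ x_1\cdots x_n\le Z\}\big|\gtrsim ZN^{n-1}.
\]
By Fubini's theorem there is a choice of signs for which $|T_m(tf)|>1$ on a fixed proportion of this set. Now \eqref{eq:Y} gives
\[
\vartheta_j\,t(\log t)^{\alpha_\nu}\lesssim CY(t)
\]
for all $t$ large in terms of $j$. The case $j=0$ is (i), and the case $Y=\Phi_{\alpha_\nu}$ is (ii).

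\subsection{A Rudin--Shapiro kernel}
For $w\in\N_0$ let $r(w)\coloneqq(-1)^{p(w)}$, where $p(w)$ is the number of pairs of adjacent ones in the binary expansion of $w$. This is the Rudin--Shapiro sequence, and it satisfies
\begin{equation}\label{eq:RS}
\sup_\xi\Big|\sum_{2^j\le w<2^{j+1}}r(w)\e(w\xi)\Big|\le2^{(j+1)/2},\qquad j\in\N_0;
\end{equation}
see \cite{Rud}. It is immediate from the definition that
\begin{equation}\label{eq:mult}
r(z+w)=r(z)r(w)\qquad\text{if }z\in2^k\N_0\text{ and }0\le w<2^{k-1}.
\end{equation}
On $\Z$ define $K_j\coloneqq2^{-j}r\ind_{[2^j,2^{j+1})}$ and $K\coloneqq\sum_{j\ge0}K_j$. By \eqref{eq:RS} and Bernstein's inequality, $\|\widehat K_j\|_\infty\le2^{(1-j)/2}$ and $\|(\widehat K_j)'\|_\infty\lesssim2^{j/2}$. Hence the periodic function $\widehat K$ is bounded and H\"older continuous of order $1/2$. The next lemma shows that convolution with $K$ is nevertheless not of weak type $(1,1)$.

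\begin{lemma}\label{lem:RS}
Let $D$ be a large integer, $M\coloneqq D2^D$ and $\Omega\coloneqq\{0,\dots,2^M-1\}$. There is a function $f$ supported in $\Omega$ such that $\|f\|_{\ell^1}\le2^M$, $\|f\|_{\ell^\infty}\le2^M$, and $|K*f|\ge D/2$ on at least half of $\Omega$.
\end{lemma}

\begin{proof}
Let $G\coloneqq2^D$ and $k_i\coloneqq iD$, and put
\[
f\coloneqq\sum_{i=1}^Gf_i,\qquad f_i\coloneqq G^{-1}2^{k_i}\,r\,\ind_{\Omega\cap2^{k_i}\Z}.
\]
Then $\|f_i\|_{\ell^1}=2^M/G$ and $\|f_i\|_{\ell^2}=2^{(M+k_i)/2}/G$, and $f$ has the stated bounds. The large scales of the kernel contribute little, since by Plancherel's theorem
\begin{equation}\label{eq:error}
\Big\|\sum_i\sum_{j\ge k_i-1}K_j*f_i\Big\|_{\ell^2}\le\sum_i\sum_{j\ge k_i-1}2^{(1-j)/2}\,\frac{2^{(M+k_i)/2}}G\lesssim2^{M/2}.
\end{equation}

Now let $j\le k_i-2$ and $x\in\Omega$. Let $E_{i,j}$ be the set of points of $\Omega$ whose remainder modulo $2^{k_i}$ lies in $[2^j,2^{j+1})$. At most one point of the support of $f_i$ contributes to $K_j*f_i(x)$, and \eqref{eq:mult} gives
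\[
K_j*f_i(x)=r(x)\,G^{-1}2^{k_i-j}\,\ind_{E_{i,j}}(x).
\]
All these terms have the sign of $r(x)$. Discarding those with $j<k_{i-1}$, we get
\[
\Big|\sum_i\sum_{j\le k_i-2}K_j*f_i\Big|\ge\sum_{i=1}^GX_i\ \text{ on }\Omega,\qquad X_i\coloneqq G^{-1}\sum_{j=k_{i-1}}^{k_i-2}2^{k_i-j}\ind_{E_{i,j}}.
\]

Give $\Omega$ the uniform probability measure. The variable $X_i$ depends only on the binary digits in positions $k_{i-1},\dots,k_i-1$, so the $X_i$ are independent. For fixed $i$ the sets $E_{i,j}$ are disjoint and have probability $2^{j-k_i}$. Therefore
\[
\E X_i=\frac{D-1}G,\qquad\E X_i^2\le\frac{2^{D+1}}{G^2}=\frac2G.
\]
Thus $\sum_iX_i$ has mean $D-1$ and variance at most $2$. Chebyshev's inequality, applied to this sum and to \eqref{eq:error}, proves the lemma for large $D$.
\end{proof}

\subsection{Proof of (iii)}
Let $D$, $M$ and $f$ be as in Lemma~\ref{lem:RS}. Let $\mathcal Z$ be the set of midpoints of the intervals $L\in\Lambda_\nu$ with $L\subset(0,2^M)$ and $|L|\ge2$. These midpoints are integers, and $\#\mathcal Z\gtrsim M^\nu$ by \eqref{eq:count} and dyadic scaling. Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. For signs $\eps_a$ put
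\[
\Psi(x)\coloneqq\psi(x)\sum_{a\in\mathcal Z}\eps_a\e(ax),\qquad m(\xi)\coloneqq\widehat K(\xi)\widehat\Psi(\xi)=\sum_{a\in\mathcal Z}\eps_a\widehat K(\xi)\widehat\psi(\xi-a).
\]

Let $\Theta(t)=t^2$. On an interval $J$ of length at most $1$, the H\"older continuity of $\widehat K$ gives
\[
\|\widehat K\,\widehat\psi(\cdot-a)\|_{V_\Theta(J)}\lesssim(1+\dist(a,J))^{-3}.
\]
This norm is subadditive under concatenation of closed intervals. Hence on any $L\in\Lambda_\nu$ the same function has norm $\lesssim(1+\dist(a,L))^{-2}$. Since $L$ contains at most one point of $\mathcal Z\subset\Z$, summing in $a$ gives $\|m\|_{\mathcal V_{\Theta,\nu}}\lesssim1$.

Let $\delta\coloneqq2^{-M-1}$, $\chi\coloneqq\delta^{-1}\ind_{[0,\delta]}$ and $F\coloneqq\sum_zf(z)\chi(\cdot-z)$. Then $F$ is supported in $[0,2^M]$, with $\|F\|_1\le2^M$ and $\|F\|_\infty\le t_D\coloneqq2^{2M+1}$. We have
\[
T_mF=\sum_{z\in\Z}(K*f)(z)\,(\Psi*\chi)(\cdot-z).
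\]
By the choice of $\psi$, for $z\in\Z$ and $0\le u\le\frac14$ this reduces to
\[
T_mF(z+u)=(K*f)(z)\sum_{a\in\mathcal Z}\eps_a\widehat\chi(a)\e(au).
\]
Here $|\widehat\chi(a)|\ge2/\pi$, because $a\delta\le\frac12$. By \eqref{eq:PZ} and Fubini's theorem we can choose the signs so that the last sum has modulus $\gtrsim M^{\nu/2}$ for all $u$ in a set of measure $\gtrsim1$.

After multiplying $m$ by a small constant, we obtain $\|m\|_{\mathcal V_{\Theta,\nu}}\le1$ and
\begin{equation}\label{eq:final}
|\{x\in[0,2^M]:\,|T_mF(x)|>\lambda\}|\gtrsim2^M,\qquad\lambda\simeq DM^{\nu/2}.
\end{equation}
For large $D$ we have $\lambda\ge1$. Applying \eqref{eq:Y} to $F/\lambda$ and using convexity,
\[
2^M\lesssim C\int Y\Big(\frac{|F|}\lambda\Big)\le C\,\frac{Y(t_D)}{t_D}\,\frac{2^M}\lambda.
\]
Thus $Y(t_D)/t_D\gtrsim DM^{\nu/2}\simeq(\log t_D)^{\nu/2}\log\log t_D$. Since $Y(t)/t$ is nondecreasing and $\log t_{D+1}\simeq\log t_D$, the same bound holds for all large $t$. This proves (iii).

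Finally, the normalized $L\log^{\nu/2}L$ norm of $F$ on $[0,2^M]$ is $O(M^{\nu/2})$. So \eqref{eq:final} shows that the local estimate fails as well. \qed

\end{document}
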